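\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\lr}{\leq_{\rm lr}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[The infinitesimal model with overlapping generations]{Global convergence and non-uniqueness in the Fisher infinitesimal model with overlapping generations}
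\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The long-time behavior of the time-continuous Fisher infinitesimal model with selection has so far been understood in perturbative regimes. We prove two results outside those regimes. First, for a one-dimensional trait and a symmetric, single-well, confining mortality rate, under a standard condition which excludes concentration, there is exactly one quasi-equilibrium, and every non-zero solution converges to it exponentially fast after renormalization. The strength of selection, the segregation variance and the initial measure are arbitrary, and convexity is not required. The result is new already for quadratic mortality. It rests on a hidden comparison principle for this non-monotone equation, and on a decomposition of the population into log-concave components indexed by pedigrees. Second, in every dimension $d\geq 3$ there are smooth, strongly convex mortality rates with arbitrarily many quasi-equilibria. In those dimensions this answers negatively a question of Calvez, Garnier and Patout.
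\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

We study the long-time behavior of the equation
\begin{equation}\label{E-model}
\partial_t F_t=\cB[F_t]-m\,F_t,\quad t\geq 0,\ x\in\R^d.
\end{equation}
Here $F_t$ is the distribution of a trait $x$ in a sexual population with overlapping generations, and $m=m(x)\geq0$ is the mortality rate. Births follow {\it Fisher's infinitesimal model} \cite{BEV,Fisher}, that is,
\begin{equation}\label{E-B}
\cB[F]:=\frac{\cB[F,F]}{\Vert F\Vert},\qquad
\cB[F,\tilde F](x):=\iint G\left(x-\frac{x_1+x_2}{2}\right)F(dx_1)\,\tilde F(dx_2),
\end{equation}
where $G$ is the standard Gaussian density on $\R^d$, $\Vert\cdot\Vert$ is the total variation norm, and $\cB[0]:=0$. The equation is homogeneous of degree one. Its {\it quasi-equilibria} $e^{\lambda t}F$ are given by the solutions of
\begin{equation}\label{E-eigen}
(\lambda+m)\,F=\cB[F],\qquad \lambda\in\R,\quad F\in\cP(\R^d).
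\end{equation}
Since $\cB$ does not preserve the pointwise order, Krein--Rutman theory says nothing about \eqref{E-eigen}. In fact {\sc Calvez, Garnier and Patout} \cite{CGP} found several solutions when $m$ has several wells, and they asked whether uniqueness holds when $m$ is convex. Global uniqueness and the behavior of generic solutions of \eqref{E-model} are again stated as open in \cite{CLP}. That paper, and then {\sc Calvez, Poyato and Santambrogio} \cite{CPS}, turned to the time-discrete analogue $F_n=e^{-m}\cB[F_{n-1}]$, which propagates log-concavity when $m$ is convex. Equation \eqref{E-model} has no such property.

Our aim is to treat \eqref{E-model} itself, with no small parameter. For the positive result we take $d=1$. We call a function {\it symmetric decreasing} if it is even and non-increasing in $|x|$, and we assume
\begin{gather}
m\in C(\R)\mbox{ is even and non-decreasing in }|x|,\quad m(0)=0,\quad \lim_{|x|\to\infty}m(x)=+\infty,\label{H1}\tag{H1}\\
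\int_0^1\frac{dx}{m(x)}=+\infty,\label{H2}\tag{H2}
\end{gather}
with $1/0=+\infty$. Up to an additive constant, every non-constant even convex function satisfies both.

Three objects enter the statement. Let $\Gamma(x):=(4\pi)^{-1/2}e^{-x^2/4}$ be the centered fixed point of $\cB$. The cone of {\it peaked profiles} is
$$\cE:=\{F\in L^1_+(\R):\ F/\Gamma\mbox{ is symmetric decreasing}\}.$$
Next, $\cD$ is the set of bounded even Borel functions $\psi$ such that $\psi_+$ is symmetric decreasing and
\begin{equation}\label{E-envelope}
\left(1-\tfrac27x^2\right)h(x)\leq\psi(x)\leq h(x),\quad x\in\R,
\end{equation}
for some bounded symmetric decreasing $h\geq0$, called an {\it envelope} of $\psi$. It defines an order on even integrable functions:
\begin{equation}\label{E-order}
F\preceq\tilde F\quad\Longleftrightarrow\quad\int\psi\,F\leq\int\psi\,\tilde F\quad\mbox{for all }\psi\in\cD.
\end{equation}
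Finally, the relative oscillation is $\osc(F\Vert\tilde F):=\inf\{b-a:\ 0\leq a\leq b,\ a\tilde F\preceq F\preceq b\tilde F\}$.

\begin{theorem}\label{T-main}
Let $d=1$ and assume \eqref{H1}-\eqref{H2}.
\begin{enumerate}[label=(\roman*)]
\item {\rm({\bf Existence and global uniqueness})}\\
Problem \eqref{E-eigen} has exactly one solution $(\blambda,\bF)$. Moreover $0<\blambda<1$, and $\bF\in\cE$ is bounded, continuous and positive.
\item {\rm({\bf Comparison principle and one-step contraction})}\\
The flow of \eqref{E-model} leaves $\cE$ invariant and preserves the order $\preceq$ on $\cE$. There is $\kappa\in(0,1)$, depending only on $m$, such that for all $F_0\in\cE$,
$$\osc\big(e^{-\blambda}F_1\big\Vert\bF\big)\leq(1-\kappa)\,\osc(F_0\Vert\bF).$$
\item {\rm({\bf Asynchronous exponential growth})}\\
There is $\delta>0$, depending only on $m$, with the following property. For every non-zero $F_0\in\cM_+(\R)$ there are $c,C>0$ such that
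$$\big\Vert e^{-\blambda t}F_t-c\,\bF\big\Vert\leq Ce^{-\delta t},\quad t\geq0.$$
\end{enumerate}
\end{theorem}

Thus convexity is not necessary for uniqueness. Our second result shows that it is not sufficient.

\begin{theorem}\label{T-multiple}
Let $d\geq3$ and $J\in\mathbb N$. There is a positive $m\in C^\infty(\R^d)$, with $D^2m\geq\alpha I_d$ for some $\alpha>0$, such that \eqref{E-eigen} has at least $J$ solutions. They have smooth positive densities and pairwise distinct centers of mass.
\end{theorem}

\begin{remark}[Case of quadratic selection]
The hypotheses are invariant under $m\mapsto A\,m(B\,\cdot)$ with $A,B>0$. Hence Theorem \ref{T-main} covers every birth rate and every segregation variance. In particular it applies to $m(x)=\frac\alpha2x^2$ for all $\alpha>0$. In contrast with the time-discrete model, $\bF$ is then not Gaussian.
\end{remark}

\begin{remark}[Competition]
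The logistic model $\partial_tn_t=\cB[n_t]-(m+m_0+\Vert n_t\Vert)\,n_t$ of \cite{GHM,HM}, with $m_0\in\R$, is solved by $n_t=e^{-m_0t}F_t/(1+\int_0^te^{-m_0s}\Vert F_s\Vert\,ds)$. Under \eqref{H1}-\eqref{H2}, all its non-zero solutions therefore converge to $(\blambda-m_0)_+\bF$.
\end{remark}

\begin{remark}[Role of the hypotheses]
Condition \eqref{H2} is the usual one for excluding an atom at the optimal trait in mutation-selection models, see \cite{BB}. Even functions $m$ with two wells can have several quasi-equilibria \cite[Corollary 1.5]{CGP}. We do not decide uniqueness for non-symmetric convex $m$ when $d=1$, nor for convex $m$ when $d=2$. Symmetric selection in dimension $d\geq2$ is not treated either; the examples in Theorem \ref{T-multiple} are not symmetric.
\end{remark}

\medskip
\noindent{\bf Bibliographical notes}.
\smallskip

Existence of solutions to problems of the type \eqref{E-eigen} was obtained in \cite{BCGL} by Schauder's theorem, and our existence proof follows the same route. The results on uniqueness and stability that we know of are perturbative. For small segregation variance, locally unique, nearly Gaussian quasi-equilibria were built in \cite{CGP}, and the Cauchy problem with well-prepared data was analyzed in \cite{GHM,Patout}. The closest result to Theorem \ref{T-main} is due to {\sc Hillairet and Mirrahimi} \cite{HM}. Also for small variance, they prove uniqueness in a class of steady states with Gaussian tails, and exponential stability for data close to a Gaussian. {\sc Raoul} \cite{Raoul} proved exponential convergence when selection is weak, compactly supported, and acts on fecundity. The case of zero variance is studied in \cite{FT}.

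Non-perturbative results concern non-overlapping generations. Convergence from arbitrary data was proved in \cite{CLP} for quadratic $m$. For strongly convex $m$, a one-step contraction of the $L^\infty$ relative Fisher information was found in \cite{CPS} for $d=1$ and extended to all dimensions in \cite{KMP}. It gives convergence for data whose tails match those of the equilibrium.

\medskip
\noindent{\bf Methodological notes}.
\smallskip

\noindent{\em A hidden order.} The derivative of $\cB$ at a probability measure $P$, or at any positive multiple of it, is
\begin{equation}\label{E-L}
\cL_P[n]:=2\,\cB[P,n]-\left(\int n\right)\cB[P,P].
\end{equation}
The negative term appears because added individuals take matings away from the others. We show that $\cL_P$ is nevertheless positive for the order \eqref{E-order} when $P\in\cE$. Testing only against symmetric intervals would give an order close to Birnbaum's peakedness \cite{Birnbaum}, but the adjoint of $\cL_P$ creates negative tails. The parabola in \eqref{E-envelope} is chosen to contain those tails at every iteration. The proof uses total positivity \cite{Karlin}. Once an order is available, contraction of the oscillation follows by the classical argument of Doeblin, Birkhoff and Hopf, see \cite{Birkhoff,Hopf}.

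\smallskip
\noindent{\em Log-concavity along pedigrees.} To reach $\cE$ from arbitrary data we expand the solution over binary trees of ancestors, as in Wild's sum \cite{Wild} and in \cite{CLP}. We write the survival probability as an average of indicator functions of intervals. Each tree then carries a strongly log-concave law, as in \cite{CPS}, although neither $e^{-m}$ nor $F_t$ need be log-concave. Trees with a noticeably asymmetric law have a total weight which grows more slowly than the population.

\smallskip
\noindent{\em Why convexity is not enough.} In \eqref{E-eigen} the fitness is $1/(\lambda+m)$ instead of $e^{-m}$. Marginals of $e^{-m}$ are log-concave when $m$ is convex. By contrast, integrating two or more variables out of $1/(\lambda+m)$ can produce any number of peaks.

\medskip
\noindent{\bf Organization of the paper}.
\smallskip

Section \ref{S-contraction} derives Theorem \ref{T-main}(ii) from a positivity lemma, which is proved in Section \ref{S-positivity}. Section \ref{S-peaked} gives existence and convergence within $\cE$. Section \ref{S-pedigree} shows that every solution approaches $\cE$, and Section \ref{S-convergence} completes the proof of Theorem \ref{T-main}. Section \ref{S-multiple}, which can be read independently, proves Theorem \ref{T-multiple}. Appendix \ref{A-growth} contains a lower bound on the mass. Outside Section \ref{S-multiple} we assume $d=1$ and \eqref{H1}-\eqref{H2}.

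\medskip
\noindent{\bf Notation}.
\smallskip

\noindent$\bullet$ {\bf(Measures)} $\cM_+$ and $\cP$ are the finite non-negative measures and the probability measures. Densities are identified with measures. We write $\bar F$ for the image of $F$ under $x\mapsto x/2$, so that $\cB[F,\tilde F]=G*\bar F*\bar{\tilde F}$. The Wasserstein distance $W_1$ on $\R$ equals the $L^1$ distance between distribution functions. Since $\Vert G'\Vert_{L^1}\leq1$, for probability measures we have
\begin{equation}\label{E-W1}
\big\Vert\cB[P_1,P_2]-\cB[\tilde P_1,\tilde P_2]\big\Vert\leq\sum_{i=1,2}\min\left\{2,\tfrac12W_1(P_i,\tilde P_i)\right\}.
\end{equation}

\noindent$\bullet$ {\bf(Solutions)} Solutions of \eqref{E-model} are the continuous curves in $(\cM_+,\Vert\cdot\Vert)$ satisfying
\begin{equation}\label{E-Duhamel}
F_t=e^{-tm}F_0+\int_0^te^{-(t-s)m}\,\cB[F_s]\,ds.
\end{equation}
By \eqref{E-L}, $\cB$ is $3$-Lipschitz on $\cM_+$. Picard iteration thus gives a unique global solution $F_t=\cS_tF_0$, and
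\begin{equation}\label{E-Lipschitz}
\Vert\cS_tF_0-\cS_t\tilde F_0\Vert\leq e^{3t}\Vert F_0-\tilde F_0\Vert.
\end{equation}

\noindent$\bullet$ {\bf(Log-concavity)} A density $F$ is $\gamma$-log-concave if $e^{\gamma x^2/2}F$ is log-concave. The convolution of a $\gamma_1$- and a $\gamma_2$-log-concave density is $(\gamma_1^{-1}+\gamma_2^{-1})^{-1}$-log-concave \cite{SW}. A $\gamma$-log-concave probability density has variance at most $1/\gamma$ \cite[Theorem 4.1]{BL}. The first fact implies:
\begin{equation}\label{E-logconcave}
\mbox{if each of $P_1,P_2$ is $\tfrac12$-log-concave or a Dirac mass, then $\cB[P_1,P_2]$ is $\tfrac12$-log-concave.}
\end{equation}
For $0<r\leq\infty$, $\Gamma_r$ denotes $\Gamma$ conditioned on $[-r,r]$.

\section{Comparison principle and one-step contraction}\label{S-contraction}

In this section we take for granted that \eqref{E-eigen} has a solution $(\blambda,\bF)$ with $\blambda>0$ and $\bF\in\cE$ bounded. This is shown in Proposition \ref{P-existence}, whose proof uses only Lemma \ref{L-peaked}. We often use Chebyshev's association inequality: two symmetric decreasing functions have non-negative covariance under any probability measure.

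\subsection{Peaked profiles}

\begin{lemma}[Properties of $\cE$]\label{L-peaked}
The set $\cE$ is a closed convex cone of $L^1(\R)$. It is stable under $\cB$, under multiplication by bounded symmetric decreasing functions $h\geq0$, and under the flow. Every $P\in\cE\cap\cP(\R)$ is a mixture of the $\Gamma_r$, and for any such $h$,
\begin{equation}\label{E-peaked}
\int x^2P\leq2,\qquad\int hP\geq\int h\,\Gamma,\qquad P\leq\sqrt{4\pi}\,\Vert P\Vert_{L^\infty}\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Closedness, convexity, stability under multiplication and the last bound are immediate. The other two bounds are Chebyshev's inequality under $\Gamma$. The layer-cake formula for $P/\Gamma$ gives the mixture representation. By \eqref{E-logconcave}, $\cB[\Gamma_r,\Gamma_{r'}]$ is even and $\frac12$-log-concave, so it belongs to $\cE$. Hence $\cB[\cE]\subset\cE$ by bilinearity, and the Picard iterates for \eqref{E-Duhamel} stay in $\cE$.
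\end{proof}

\subsection{Elementary properties of the order}

The class $\cD$ contains all bounded symmetric decreasing functions $h\geq0$, and it is stable under multiplication by them. Therefore $\{n\succeq0\}$ is a closed convex cone which is stable under multiplication by $e^{-tm}$, and
\begin{equation}\label{E-intervals}
n\succeq0\quad\Longrightarrow\quad\int_{-r}^rn\geq0\quad\mbox{for all }0<r\leq\infty.
\end{equation}
If $\psi\in\cD$ has envelope $h$, then \eqref{E-envelope} and Chebyshev's inequality give, for $\nu\in\cM_+(\R)$,
\begin{equation}\label{E-moment}
\int x^2\,\nu\leq v\,\Vert\nu\Vert\quad\Longrightarrow\quad\int\psi\,\nu\geq\left(1-\tfrac27v\right)\int h\,\nu.
\end{equation}

\begin{lemma}\label{L-order}
\begin{enumerate}[label=(\roman*)]
\item If $F,\tilde F\in\cE$, then $F\succeq0$. If $F$ is bounded, then $\Vert\tilde F\Vert\,F\preceq9\,\Vert F\Vert_{L^\infty}\tilde F$.
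\item If $n\succeq0$ and $0\leq s\leq1$, then $\int e^{-sm}n\geq\frac12e^{-m(3)}\int n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\in\cD$ have envelope $h$. By \eqref{E-peaked} and \eqref{E-moment},
$$\int\psi\,\tilde F\geq\tfrac37\Vert\tilde F\Vert\int h\,\Gamma,\qquad\int\psi\,F\leq\sqrt{4\pi}\,\Vert F\Vert_{L^\infty}\int h\,\Gamma.$$
Since $\frac73\sqrt{4\pi}<9$, this proves (i). For (ii), let $c:=e^{-m(3)}$ and write
$$e^{-sm}-\tfrac c2=(e^{-sm}-c)_++\left(\min\{e^{-sm},c\}-\tfrac c2\right).$$
The first term is in $\cD$. The second is symmetric decreasing, equals $c/2$ on $[-3,3]$, and is at least $-c/2$. As $1-\frac27x^2\leq-1$ for $|x|\geq3$, it is in $\cD$ with envelope $c/2$.
\end{proof}

\subsection{A strong comparison principle}

The following estimate is the core of the paper. Its proof occupies Section \ref{S-positivity}.

\begin{lemma}[Positivity of the linearized operator]\label{L-positivity}
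If $P\in\cE\cap\cP(\R)$ and $n\succeq0$, then
$$\cL_P[n]\succeq\frac1{14}\left(\int n\right)\Gamma\succeq0.$$
\end{lemma}

\begin{proposition}\label{P-comparison}
There is $\kappa\in(0,1)$, depending only on $m$, such that for all $F_0,\tilde F_0\in\cE$ with $F_0\succeq\tilde F_0$ we have $F_t\succeq\tilde F_t$ for all $t\geq0$, and
$$F_1-\tilde F_1\succeq\kappa\,e^{\blambda}\big(\Vert F_0\Vert-\Vert\tilde F_0\Vert\big)\bF.$$
\end{proposition}

\begin{proof}
We may assume $F_0\neq0$. Let $n_t:=F_t-\tilde F_t$, and for $0<\vartheta\leq1$ let $P_{t,\vartheta}\in\cE$ be the normalization of $\tilde F_t+\vartheta n_t$. Integrating the derivative of $\cB$ along the segment, we find
\begin{equation}\label{E-difference}
n_t=e^{-tm}n_0+\int_0^te^{-(t-s)m}\int_0^1\cL_{P_{s,\vartheta}}[n_s]\,d\vartheta\,ds.
\end{equation}
With the $P_{s,\vartheta}$ frozen, this is a linear Volterra equation with bounded operators. By Lemma \ref{L-positivity} its Picard iterates, started from $0$, are all $\succeq0$. Hence $n_t\succeq0$.

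It follows that $n_s\succeq e^{-sm}n_0$, so that $\int n_s\geq\frac12e^{-m(3)}\int n_0$ for $s\leq1$ by Lemma \ref{L-order}(ii). We insert this and Lemma \ref{L-positivity} into \eqref{E-difference} and obtain
$$n_1\succeq\frac{e^{-m(3)}}{28}\left(\int n_0\right)E,\qquad E:=\int_0^1e^{-sm}\,\Gamma\,ds\in\cE.$$
By Lemma \ref{L-order}(i), $E\succeq\Vert E\Vert\,(9\Vert\bF\Vert_{L^\infty})^{-1}\bF$, and the claim follows.
\end{proof}

\subsection{Contraction of the oscillation}

\begin{proof}[Proof of Theorem \ref{T-main}(ii)]
Only the contraction remains. Let $a\bF\preceq F_0\preceq b\bF$ with $0\leq a\leq b$. Then $a\leq\Vert F_0\Vert\leq b$. We compare $F_t$ with the solutions $ae^{\blambda t}\bF$ and $be^{\blambda t}\bF$ by Proposition \ref{P-comparison}, which gives
\begin{equation}\label{E-step}
\Big(a+\kappa\big(\Vert F_0\Vert-a\big)\Big)\bF\preceq e^{-\blambda}F_1\preceq\Big(b-\kappa\big(b-\Vert F_0\Vert\big)\Big)\bF.
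\end{equation}
The two coefficients differ by $(1-\kappa)(b-a)$.
\end{proof}

\section{Main positivity lemma}\label{S-positivity}

We first let the mate be distributed according to a single $\Gamma_r$. Fix $0<r\leq\infty$ and set
$$k:=G*\bar\Gamma_r.$$
This is a smooth, positive, even, $\frac23$-log-concave probability density. In particular $k\in\cE$ and $\int x^2k\leq\frac32$.

\subsection{Total positivity of the folded kernel}

The next property is classical for a Gaussian kernel \cite{Karlin}. It does not follow from log-concavity alone, so we verify it.

\begin{lemma}\label{L-TP}
Let $K(x,s):=k(x-s)+k(x+s)$. For $0\leq s_1<s_2$, the ratio $K(x,s_1)/K(x,s_2)$ is non-increasing in $x\geq0$.
\end{lemma}

\begin{proof}
$\diamond$ {\sc Step 1}: The function $R:=k''/k$ is non-decreasing on $[0,\infty)$.\\
We have $R(x)=\mathbb E[(x-S)^2]-1$, where $S$ has density proportional to $e^{xs-3s^2/2}$ on $|s|\leq r/2$. Then $\frac{d}{dx}\mathbb E[S]=\Var(S)\leq\frac13$, and so $\mathbb E[S]\leq x/3$ for $x\geq0$. Moreover, $\mathbb E[S\,|\,|S|]=|S|\tanh(x|S|)$ is non-decreasing in $|S|$, which gives $\Cov(S^2,S)\geq0$. Therefore
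$$R'(x)=2\big(x-\mathbb E[S]\big)-2x\Var(S)+\Cov(S^2,S)\geq\tfrac23x\geq0.$$

$\diamond$ {\sc Step 2}: Conclusion.\\
Let $x,s\geq0$, $u:=|x-s|$ and $v:=x+s\geq u$. Since $k'\leq0$ on $[0,\infty)$, Step 1 yields
$$k'(u)^2-k'(v)^2=\int_u^vR\,(-2kk')\geq R(u)\big(k(u)^2-k(v)^2\big).$$
Consequently,
\begin{align*}
K^2\,\partial_x\partial_s\log K&=\big(k(u)+k(v)\big)\big(k''(v)-k''(u)\big)+k'(u)^2-k'(v)^2\\
&\geq\big(k(u)+k(v)\big)\,k(v)\,\big(R(v)-R(u)\big)\geq0.\qedhere
\end{align*}
\end{proof}

\subsection{Backward evolution of test functions}

\begin{lemma}\label{L-backward}
Let $\psi\in\cD$ and $\Phi(y):=\int\psi(x)\,k(x-\frac y2)\,dx$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Phi(0)\geq0$ and $\Phi(0)\geq\frac47\int\psi\,\Gamma$;
\item $\Phi(y)\geq(1-\frac18y^2)\,\Phi(0)$ for all $y\in\R$;
\item $\Phi_+$ is symmetric decreasing. In particular $\Phi\leq\Phi(0)$.
\end{enumerate}
\end{lemma}

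\begin{proof}
The function $\Phi$ is bounded and even. Let $h$ be an envelope of $\psi$. By \eqref{E-moment} and \eqref{E-peaked} we have $\Phi(0)\geq\frac47\int hk\geq\frac47\int h\,\Gamma$, which gives (i).

For (ii), we note that
$$\tfrac12\left(G(x-\tfrac y2)+G(x+\tfrac y2)\right)=G(x)\,e^{-y^2/8}\cosh(\tfrac{xy}2)\geq\left(1-\tfrac18y^2\right)G(x).$$
After convolution with $\bar\Gamma_r$, this says that
$$\nu:=\tfrac12K(\cdot,\tfrac y2)-\left(1-\tfrac18y^2\right)k\geq0.$$
The mass of $\nu$ is $y^2/8$. Its second moment is $\frac{y^2}4+\frac{y^2}8\int x^2k\leq\frac72\Vert\nu\Vert$. Thus $\int\psi\,\nu\geq0$ by \eqref{E-moment}, and this is (ii).

For (iii), let $0\leq y_1<y_2$ with $c:=\Phi(y_2)>0$. We must show $\Phi(y_1)\geq c$. The functions $K_i:=K(\cdot,y_i/2)$ are positive probability densities on $(0,\infty)$, and $\Phi(y_i)=\int_0^\infty\psi K_i$. Since $\psi_+$ is symmetric decreasing, there is $x_0\geq0$ with $\psi>c$ on $[0,x_0)$ and $\psi\leq c$ on $(x_0,\infty)$. It is finite because $\Phi(y_2)=c$. By Lemma \ref{L-TP},
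$$\Phi(y_1)-c=\int_0^\infty(\psi-c)\,\frac{K_1}{K_2}\,K_2\geq\frac{K_1(x_0)}{K_2(x_0)}\int_0^\infty(\psi-c)\,K_2=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-positivity}]
Let $\psi\in\cD$ and let $\Phi$ be as above. By Lemma \ref{L-backward} and $\int y^2P\leq2$, we have $0\leq\int\Phi P\leq\Phi(0)$. We claim that
$$\phi:=2\Phi-\int\Phi P-\tfrac18\Phi(0)$$
belongs to $\cD$. Indeed, $\phi$ is $2\Phi$ minus a non-negative constant, so $\phi_+$ is symmetric decreasing and $\phi\leq\phi(0)$. Moreover $\phi(0)\geq\frac78\Phi(0)\geq0$, and Lemma \ref{L-backward}(ii) gives
$$\phi(y)\geq\phi(0)-\tfrac14y^2\,\Phi(0)\geq\left(1-\tfrac27y^2\right)\phi(0).$$
So the constant $\phi(0)$ is an envelope of $\phi$. Hence $\int\phi\,n\geq0$, and by Lemma \ref{L-backward}(i),
$$\int\psi\left(2\,\cB[\Gamma_r,n]-\Big(\int n\Big)\cB[\Gamma_r,P]\right)=\int\phi\,n+\frac{\Phi(0)}8\int n\geq\frac1{14}\Big(\int n\Big)\int\psi\,\Gamma.$$
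Since $P$ is a mixture of the $\Gamma_r$, averaging over $r$ ends the proof.
\end{proof}

\section{Existence and stability among peaked profiles}\label{S-peaked}

\begin{proposition}[Existence]\label{P-existence}
Problem \eqref{E-eigen} has a solution $(\blambda,\bF)$ with $0<\blambda<1$ and $\bF\in\cE$ bounded, continuous and positive.
\end{proposition}

\begin{proof}
The set $\cK:=\{g\in\cE\cap\cP(\R):\,g\leq\sqrt2\,\Gamma\}$ is convex. It is compact in $L^1$ by Helly's theorem and dominated convergence. For $g\in\cK$, the function $\lambda\mapsto\int g/(\lambda+m)$ is continuous and strictly decreasing on $(0,\infty)$, and it is smaller than $1$ at $\lambda=1$. By \eqref{E-peaked} it is at least $\int\Gamma/(\lambda+m)$, which tends to $+\infty$ as $\lambda\searrow0$ by \eqref{H2}. So it equals $1$ at a unique point $\lambda(g)$, and $0<\lambda(\Gamma)\leq\lambda(g)<1$. By uniqueness, $\lambda(g)$ is continuous in $g$.

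The map $g\mapsto\cB[g/(\lambda(g)+m)]$ is thus continuous. Its values are probability densities in $\cE$ bounded by $G(0)$, so they lie in $\cK$ by \eqref{E-peaked}. Schauder's theorem provides a fixed point $g$. We take $\blambda:=\lambda(g)$ and $\bF:=g/(\blambda+m)$.
\end{proof}

\begin{proposition}[Convergence for peaked data]\label{P-peaked}
There are $C_0,\delta_0>0$, depending only on $m$, such that for every bounded $F_0\in\cE$ there is $c\geq\kappa\Vert F_0\Vert$ with
$$\big\Vert e^{-\blambda t}F_t-c\,\bF\big\Vert\leq C_0\Vert F_0\Vert_{L^\infty}\,e^{-\delta_0t},\quad t\geq0.$$
\end{proposition}

\begin{proof}
Assume $F_0\neq0$ and let $U_t:=e^{-\blambda t}F_t$. Lemma \ref{L-order}(i) gives $a_0\bF\preceq U_0\preceq b_0\bF$ with $a_0:=0$ and $b_0:=9\Vert F_0\Vert_{L^\infty}$. By iterating \eqref{E-step} and using the comparison principle, we obtain nested intervals $[a_j,b_j]$ of length $\ell_j=(1-\kappa)^jb_0$ such that
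$$a_j\bF\preceq U_t\preceq b_j\bF,\quad t\geq j.$$
They shrink to a point $c\geq a_1=\kappa\Vert F_0\Vert$. For $t\geq j$ and $r>0$, \eqref{E-intervals} and the moment bound in \eqref{E-peaked} give
$$\left|\int_{-r}^r\big(U_t-\Vert U_t\Vert\bF\big)\right|\leq\min\left\{\ell_j,\frac{2b_0}{r^2}\right\}.$$
Both profiles are even, so integration in $r$ yields $\Vert U_t\Vert\,W_1(U_t/\Vert U_t\Vert,\bF)\leq2\sqrt{2b_0\ell_j}$. Together with \eqref{E-W1} and $|\Vert U_t\Vert-c|\leq\ell_j$, this implies
$$\big\Vert\cB[U_t]-c\,\cB[\bF]\big\Vert\leq4b_0(1-\kappa)^{j/2},\quad t\geq j.$$
Finally, by \eqref{E-Duhamel},
$$U_t-c\,\bF=e^{-t(\blambda+m)}(F_0-c\,\bF)+\int_0^te^{-(t-s)(\blambda+m)}\big(\cB[U_s]-c\,\cB[\bF]\big)\,ds.$$
Since $\blambda>0$, $m\geq0$ and $\Vert F_0-c\,\bF\Vert\leq2b_0$, the claim follows.
\end{proof}

\section{Analysis of the pedigrees}\label{S-pedigree}

In this section $F_0\in\cM_+(\R)$ is any non-zero measure, and $N(t):=\Vert F_t\Vert>0$. Constants $C$ may depend on $m$ and $F_0$. We prove the following.

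\begin{proposition}[Attraction to $\cE$]\label{P-attraction}
There is $\delta_1>0$, depending only on $m$, and there are $H_t\in\cE$ such that
$$\left\Vert\frac{F_t}{N(t)}-H_t\right\Vert\leq Ce^{-\delta_1t},\qquad\Vert H_t\Vert_{L^\infty}\leq C,\qquad t\geq0.$$
\end{proposition}

We shall need an a priori bound, which is proved in Appendix \ref{A-growth}.

\begin{lemma}[Exponential growth of the mass]\label{L-growth}
There is $\lambda_0>0$, depending only on $m$, such that $N(s)\leq Ce^{-\lambda_0(t-s)}N(t)$ for all $0\leq s\leq t$.
\end{lemma}

\subsection{Decomposition into log-concave components}

\begin{definition}[Pedigrees]
A pedigree is either a founder $\tau=x\in\R$, of depth $0$, or a triple $\tau=(\tau_1,\tau_2,r)$, where $\tau_1,\tau_2$ are pedigrees and $0<r<\infty$. The depth of a triple is one plus the larger depth of $\tau_1,\tau_2$, and all depths are finite. We define $P_\tau\in\cP(\R)$ by $P_x:=\delta_x$ for a founder, and for a triple by
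$$Q_\tau:=\cB[P_{\tau_1},P_{\tau_2}],\qquad P_\tau:=Q_\tau\mbox{ conditioned on }[-r,r].$$
\end{definition}

The set of pedigrees is a countable disjoint union of open subsets of Euclidean spaces, one for each shape of tree. By \eqref{E-logconcave}, both $Q_\tau$ and $P_\tau$ are $\frac12$-log-concave when $\tau$ is a triple.

By \eqref{H1}, for each $a>0$ there is a probability measure $\zeta_a$ on $(0,\infty)$ with
$$e^{-am(x)}=\int\mathbf 1_{\{|x|\leq r\}}\,\zeta_a(dr),\quad x\in\R.$$
We define measures $\rho_t$ on pedigrees by induction on the depth. On founders, $\rho_t:=e^{-tm}F_0$. On triples,
\begin{equation}\label{E-rho}
\rho_t(d\tau_1,d\tau_2,dr):=Q_\tau([-r,r])\int_0^t\rho_s(d\tau_1)\,\rho_s(d\tau_2)\,\zeta_{t-s}(dr)\,\frac{ds}{N(s)}.
\end{equation}

\begin{lemma}\label{L-decomposition}
We have $F_t=\int P_\tau\,\rho_t(d\tau)$. In particular $\rho_t$ has mass $N(t)$.
\end{lemma}

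\begin{proof}
Let $F^j_t$ be the same integral over depths at most $j$. Then $F_t^0=e^{-tm}F_0$, and
$$F^{j+1}_t=e^{-tm}F_0+\int_0^te^{-(t-s)m}\,\cB[F^j_s,F^j_s]\,\frac{ds}{N(s)}.$$
Comparing with \eqref{E-Duhamel}, we get by induction $F_t^j\leq F_t$ and $\Vert F_t-F^{j+1}_t\Vert\leq2\int_0^t\Vert F_s-F^j_s\Vert\,ds$. Hence $F^j_t\to F_t$.
\end{proof}

\subsection{Contraction of the asymmetry}

Let $\tau^+$, $\tau^-$ and $\tau^0$ be obtained from $\tau$ by replacing each founder $x$ by $|x|$, $-|x|$ and $0$ respectively, keeping the tree and the radii. Then $P_{\tau^0}$ is even, and $P_{\tau^-}$ is the reflection of $P_{\tau^+}$. We measure the asymmetry of $\tau$ by
$$\theta(\tau):=\int x\,P_{\tau^+}(dx).$$

\begin{lemma}\label{L-asymmetry}
\begin{enumerate}[label=(\roman*)]
\item For every pedigree, $\theta(\tau)\geq0$ and $W_1(P_\tau,P_{\tau^0})\leq2\theta(\tau)$.
\item Let $r_0>0$ and $\beta:=(1+\int_{|x|>2r_0}G)^{-1}<1$. For $\tau=(\tau_1,\tau_2,r)$ put $\bar\theta:=\frac12(\theta(\tau_1)+\theta(\tau_2))$. Then $\theta(\tau)\leq\bar\theta$. If $r\leq r_0$, then $\theta(\tau)\leq\min\{r_0,\beta\bar\theta\}$.
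\end{enumerate}
\end{lemma}

\begin{proof}
$\diamond$ {\sc Step 1}: Likelihood ratios.\\
Write $P\lr\tilde P$ if both have positive densities on the same interval, vanish outside it, and $\tilde P/P$ is non-decreasing there, or if $P=\delta_a$ and $\tilde P=\delta_b$ with $a\leq b$. This implies stochastic domination. We recall the classical fact \cite{Karlin} that $P\lr\tilde P$ implies $k*P\lr k*\tilde P$ for any positive log-concave density $k$. For Dirac masses this is log-concavity itself. For densities, $(k*\tilde P)(x)/(k*P)(x)$ is the mean of $\tilde P/P$ under the law proportional to $k(x-s)P(s)$, and that law increases stochastically with $x$.

We apply this to one parent at a time, with $k=G*\bar P$ and $P$ the law of the other parent. Conditioning on $[-r,r]$ also preserves $\lr$. By induction on the depth,
$$P_{\tau^-}\lr P_\tau\lr P_{\tau^+},\qquad P_{\tau^-}\lr P_{\tau^0}\lr P_{\tau^+},$$
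and likewise for $Q$. So the distribution functions of $P_\tau$ and $P_{\tau^0}$ lie between those of $P_{\tau^+}$ and $P_{\tau^-}$. The area between the latter two is $2\theta(\tau)$, which proves (i).

\smallskip
$\diamond$ {\sc Step 2}: Effect of a truncation.\\
Let $X$ have law $Q:=Q_{\tau^+}$, so that $\mathbb E[X]=\bar\theta$, and let $Y:=|X|$. By Step 1, $Q(x)/Q(-x)$ is non-decreasing. Hence
$$\xi(y):=\frac{Q(y)-Q(-y)}{Q(y)+Q(-y)}$$
is non-negative and non-decreasing for $y\geq0$. We have
$$\bar\theta=\mathbb E[Y\xi(Y)],\qquad\theta(\tau)=\mathbb E[Y\xi(Y)\,|\,Y\leq r].$$
The last expression is non-decreasing in $r$, so $\theta(\tau)\leq\bar\theta$. Its value $\theta_*$ at $r=r_0$ satisfies $\theta_*\leq r_0\xi(r_0)\leq r_0$. Moreover $Y\xi(Y)\geq\theta_*$ on $\{Y>r_0\}$, and $Y\xi(Y)\geq2\theta_*$ on $\{Y>2r_0\}$. Thus $\bar\theta\geq\theta_*\,(1+\mathbb P(Y>2r_0))$. Finally, $Q$ is a mixture of translates of $G$, so $\mathbb P(Y>2r_0)\geq\int_{|x|>2r_0}G$.
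\end{proof}

\subsection{Attraction to peaked profiles}

\begin{proof}[Proof of Proposition \ref{P-attraction}]
$\diamond$ {\sc Step 1}: Weight of the asymmetric pedigrees.\\
Fix $r_0$ with $m(r_0)\geq8$, let $\beta$ be as in Lemma \ref{L-asymmetry}, and fix $q\geq1$ with $\beta^q\leq\lambda_0/16$. Define
$$\chi(\tau):=\min\left\{\frac{\beta\,\theta(\tau)}{r_0},1\right\}^q,\qquad\Theta(t):=\int\chi\,d\rho_t\leq N(t).$$
Since $\bar\theta\leq\max_i\theta(\tau_i)$, Lemma \ref{L-asymmetry}(ii) implies
$$\chi(\tau_1,\tau_2,r)\leq\big(\beta^q+\mathbf 1_{\{r>r_0\}}\big)\big(\chi(\tau_1)+\chi(\tau_2)\big).$$
We integrate against \eqref{E-rho}, using $Q_\tau([-r,r])\leq1$ and $\zeta_a((r_0,\infty))\leq e^{-8a}$. This gives
$$\Theta(t)\leq N(0)+2\int_0^t\left(\frac{\lambda_0}{16}+e^{-8(t-s)}\right)\Theta(s)\,ds.$$
Therefore $\Theta^*(t):=\sup_{s\leq t}e^{-\lambda_0s/2}\Theta(s)$ satisfies $\Theta^*\leq N(0)+(\frac14+\frac14)\Theta^*$. So $\Theta(t)\leq2N(0)e^{\lambda_0t/2}$, and by Lemma \ref{L-growth},
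\begin{equation}\label{E-Theta}
\Theta(t)\leq Ce^{-\lambda_0t/2}N(t).
\end{equation}

$\diamond$ {\sc Step 2}: Construction of $H_t$.\\
Let $E_s:=\int P_{\tau^0}\,\rho_s(d\tau)$, a measure of mass $N(s)$. Then $\cB[E_s]$ is a mixture of even $\frac12$-log-concave densities, so it lies in $\cE$. By \eqref{E-W1}, Lemmas \ref{L-decomposition} and \ref{L-asymmetry}(i), Jensen's inequality and \eqref{E-Theta},
$$\big\Vert\cB[F_s]-\cB[E_s]\big\Vert\leq2\int\min\{2,\theta\}\,d\rho_s\leq C\int\chi^{1/q}\,d\rho_s\leq CN(s)\,e^{-\delta_1s},\qquad\delta_1:=\frac{\lambda_0}{2q}.$$
We set
$$H_t:=\frac1{N(t)}\int_0^te^{-(t-s)m}\,\cB[E_s]\,ds\in\cE.$$
Lemma \ref{L-growth} gives $\Vert H_t\Vert_{L^\infty}\leq\int_0^tN(s)\,ds/N(t)\leq C$. With \eqref{E-Duhamel} it also gives
$$\left\Vert\frac{F_t}{N(t)}-H_t\right\Vert\leq\frac{N(0)}{N(t)}+C\int_0^te^{-\lambda_0(t-s)}e^{-\delta_1s}\,ds\leq Ce^{-\delta_1t}.\qedhere$$
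\end{proof}

\section{Convergence to equilibrium for arbitrary initial data}\label{S-convergence}

\begin{proof}[Proof of Theorem \ref{T-main}(iii)]
Let $\hat F_s:=F_s/N(s)$ and take $H_s$ from Proposition \ref{P-attraction}. For large $s$ we have $\Vert H_s\Vert\geq\frac12$. We apply Proposition \ref{P-peaked} to $H_s$ and use \eqref{E-Lipschitz}. This provides $c_s\geq\kappa/2$ such that
$$\big\Vert e^{-\blambda t}\cS_t\hat F_s-c_s\bF\big\Vert\leq C\big(e^{3t-\delta_1s}+e^{-\delta_0t}\big),\quad t\geq0.$$
The normalization of $\cS_t\hat F_s$ is $\hat F_{s+t}$. Hence $\Vert\hat F_{s+t}-\bF\Vert$ is at most $2/c_s$ times the left-hand side. Choosing $t=\delta_1s/4$, we find $\delta>0$, depending only on $m$, such that
$$\Vert\hat F_t-\bF\Vert\leq Ce^{-\delta t},\quad t\geq0.$$
For $0\leq a\leq1$, \eqref{E-Lipschitz} now yields
$$\left|\frac{N(t+a)}{N(t)}-e^{\blambda a}\right|\leq\Vert\cS_a\hat F_t-\cS_a\bF\Vert\leq Ce^{-\delta t}.$$
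Thus $\log(e^{-\blambda t}N(t))$ varies by $O(e^{-\delta t})$ on $[t,t+1]$. It follows that $e^{-\blambda t}N(t)=c+O(e^{-\delta t})$ for some $c>0$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(i)]
Existence is Proposition \ref{P-existence}. If $(\lambda,F)$ is any solution of \eqref{E-eigen}, then $e^{\lambda t}F$ satisfies \eqref{E-Duhamel}. By part (iii), $e^{(\lambda-\blambda)t}F\to c\,\bF$ with $c>0$. Hence $\lambda=\blambda$ and $F=\bF$.
\end{proof}

\section{Multiple quasi-equilibria under strongly convex selection}\label{S-multiple}

Let $d\geq3$ and $p:=d-1\geq2$, and write $z=(x,y)\in\R\times\R^p$. We confine the population to a thin truncated cone around the $x$-axis. The probability of being born inside it is proportional to $x^p$. This function is strictly convex, so a convex mortality rate can balance it up to any small prescribed error.

Fix $V\in C_c^\infty((1,2))$ with $|V|,|V''|\leq\frac1{100}$, and $J$ disjoint intervals $[u_i^-,u_i^+]\subset(1,2)$ such that
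\begin{equation}\label{E-V}
V'(u_i^-)>0>V'(u_i^+),\quad 1\leq i\leq J.
\end{equation}
The function $\mu(u):=\max\{u,1\}^p-V(u)$ is convex on $\R$, because $p\geq2$, and $\mu\geq0.99$. For $|\Lambda|\leq\frac1{50}$ we define the effective fitness
\begin{equation}\label{E-w}
w_\Lambda(u):=\frac{u^p\,\mathbf 1_{[1,2]}(u)}{\Lambda+\mu(u)}=\left(1+\frac{\Lambda-V(u)}{u^p}\right)^{-1}\mathbf 1_{[1,2]}(u).
\end{equation}
On $[1,2]$ it takes values in $[0.97,1.04]$.

\subsection{Reduction to one dimension}

\begin{lemma}[Thin cone]\label{L-cone}
For each $\varepsilon\in(0,1)$ there are $\sigma>0$ and a strongly convex $m\in C^\infty(\R^d)$, with $m\geq0.99\,\sigma$ and $(1+|z|^4)/m\in L^1(\R^d)$, such that the following holds. Let $|\Lambda|\leq\frac1{50}$, $\varepsilon a\in[1,2]$, and $P\in\cP(\R^d)$ with $\int|y|^2P\leq\varepsilon^7$. Set $g(x,y):=\cB[P](x-a,y)$ and $g_1(x):=\int g(x,y)\,dy$. Then
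\begin{gather}
\left|\int_{\R^d}\frac{(x-a)^j\,g}{\sigma\Lambda+m}\,dz-\int_\R(x-a)^j\,w_\Lambda(\varepsilon x)\,g_1(x)\,dx\right|\leq3\varepsilon^2,\quad j=0,\dots,4,\label{E-cone-1}\\
\int_{\R^d}\frac{|y|^2\,g}{\sigma\Lambda+m}\,dz\leq\frac{\varepsilon^7}2.\label{E-cone-2}
\end{gather}
\end{lemma}

\begin{proof}
$\diamond$ {\sc Step 1}: Infinite mortality outside the cone.\\
Let $\omega_p$ be the volume of the unit ball of $\R^p$. For $\eta>0$ define
$$\Omega:=\{(x,y):\,1\leq\varepsilon x\leq2,\ |y|\leq\eta\,\varepsilon x\},\qquad\sigma:=\frac{\omega_p\,\eta^p}{(2\pi)^{p/2}},\qquad A_\Lambda(z):=\frac{\mathbf 1_\Omega(z)}{\sigma(\Lambda+\mu(\varepsilon x))}.$$
The set $\Omega$ is compact and convex, and $\int A_\Lambda(x,y)\,dy=(2\pi)^{p/2}w_\Lambda(\varepsilon x)$. Both $g$ and $\nabla g$ are bounded by a constant depending only on $d$. Hence, as $\eta\to0$, uniformly in $(P,a,\Lambda)$,
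$$\int(x-a)^jA_\Lambda\,g\,dz\to\int(x-a)^j\,w_\Lambda(\varepsilon x)\,(2\pi)^{p/2}g(x,0)\,dx,\qquad\int|y|^2A_\Lambda\,g\,dz\to0.$$
Let $(X,Y)$ be the average of two independent samples of $P$. Then
$$g_1(x)-(2\pi)^{p/2}g(x,0)=\frac1{\sqrt{2\pi}}\,\mathbb E\left[e^{-(x-a-X)^2/2}\big(1-e^{-|Y|^2/2}\big)\right]\in[0,\varepsilon^7].$$
Also $\int|x-a|^jw_\Lambda(\varepsilon x)\,dx\leq1.04\,\varepsilon^{-5}$. So we can fix $\eta$ such that \eqref{E-cone-1}-\eqref{E-cone-2} hold with $A_\Lambda$ in place of $1/(\sigma\Lambda+m)$, and with right-hand sides $2\varepsilon^2$ and $\varepsilon^7/4$.

\smallskip
$\diamond$ {\sc Step 2}: Regularization.\\
Let $\varrho_n$ be an even mollifier supported in the ball of radius $1/n$, and set
$$m_n:=\varrho_n*\Big(\sigma\mu(\varepsilon x)+n\dist(z,\Omega)^{d+5}\Big)+\frac{|z|^2}n.$$
This function is smooth and strongly convex. By Jensen's inequality, $m_n\geq0.99\,\sigma+n\dist(z,\Omega)^{d+5}$. It tends to $\sigma\mu(\varepsilon x)$ on $\Omega$ and to $+\infty$ elsewhere. By dominated convergence,
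$$\int(1+|z|^4)\sup_{|\Lambda|\leq1/50}\left|\frac1{\sigma\Lambda+m_n}-A_\Lambda\right|dz\to0.$$
As $g\leq1$, we may take $m:=m_n$ with $n$ large.
\end{proof}

\subsection{One quasi-equilibrium near each peak}

\begin{proof}[Proof of Theorem \ref{T-multiple}]
Let $\varepsilon$ be small, and take $\sigma,m$ from Lemma \ref{L-cone}. The constants in $O(\cdot)$ below depend only on $d$, $V$ and the intervals in \eqref{E-V}. Fix $i\in\{1,\dots,J\}$.

\smallskip
$\diamond$ {\sc Step 1}: A fixed point problem.\\
Let $\cK$ be the set of $P\in\cP(\R^d)$ such that
$$\int xP=0,\qquad\int x^2P\leq3,\qquad\int x^4P\leq24,\qquad\int|y|^2P\leq\varepsilon^7.$$
It is convex and narrowly compact. Let $\mathcal X:=\cK\times[u_i^-/\varepsilon,u_i^+/\varepsilon]\times[-\frac1{50},\frac1{50}]$. For $(P,a,\Lambda)\in\mathcal X$, with $g$ as in Lemma \ref{L-cone}, we define
$$Z:=\int\frac g{\sigma\Lambda+m},\qquad F:=\frac1Z\,\frac g{\sigma\Lambda+m},\qquad\Delta:=\int(x-a)\,F,\qquad P'(x,y):=F(x+a+\Delta,y).$$
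The density $g_1$ has mean $a$ and variance $v\in[1,\frac52]$. Its fourth central moment is at most $3+9+\frac{48+54}{16}<19$. Since $\varepsilon a$ stays in a compact subset of $(1,2)$, we have
$$w_\Lambda(u)=w_\Lambda(\varepsilon a)+w_\Lambda'(\varepsilon a)(u-\varepsilon a)+O\big((u-\varepsilon a)^2\big)\quad\mbox{for all }u\in\R.$$
Hence \eqref{E-cone-1} gives
\begin{equation}\label{E-Z-Delta}
Z=w_\Lambda(\varepsilon a)+O(\varepsilon^2),\qquad Z\Delta=\varepsilon\,v\,w_\Lambda'(\varepsilon a)+O(\varepsilon^2).
\end{equation}
For small $\varepsilon$ we get $Z\geq0.96$ and $\Delta=O(\varepsilon)$. Using \eqref{E-cone-1}-\eqref{E-cone-2} and $w_\Lambda\leq1.04$, we also get
$$\int(x-a)^2F\leq2.8,\qquad\int(x-a)^4F\leq21,\qquad\int|y|^2F\leq\varepsilon^7.$$
Therefore $P'\in\cK$ for small $\varepsilon$. Let $\Pi$ denote the projection onto the relevant interval. The map
$$(P,a,\Lambda)\longmapsto\big(P',\ \Pi(a+\Delta),\ \Pi(\Lambda+Z-1)\big)$$
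sends $\mathcal X$ into itself. It is continuous by dominated convergence, because $g$ is bounded and depends pointwise continuously on $(P,a)$. By the Schauder--Tychonoff theorem it has a fixed point.

\smallskip
$\diamond$ {\sc Step 2}: The fixed point is a quasi-equilibrium.\\
Suppose that $Z>1$ at the fixed point. Then $\Lambda=\frac1{50}$, so $w_\Lambda(\varepsilon a)\leq(1+2^{-p}/100)^{-1}$. This contradicts \eqref{E-Z-Delta} for small $\varepsilon$. The case $Z<1$ is excluded in the same way, so $Z=1$.

By \eqref{E-w} and \eqref{E-Z-Delta} it follows that $\Lambda-V(\varepsilon a)=O(\varepsilon^2)$. Differentiating \eqref{E-w}, we obtain
$$\Delta=\varepsilon\,v\,\frac{V'(\varepsilon a)}{(\varepsilon a)^p}+O(\varepsilon^2).$$
If $\Delta>0$ then $\varepsilon a=u_i^+$, and if $\Delta<0$ then $\varepsilon a=u_i^-$. Both contradict \eqref{E-V} for small $\varepsilon$. Hence $\Delta=0$.

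Thus $F$ is the translate of $P$ by $a$ along the $x$-axis, and $(\sigma\Lambda+m)F=g=\cB[F]$. This solution of \eqref{E-eigen} is smooth and positive, and $\varepsilon\int xF\in[u_i^-,u_i^+]$. The same $\varepsilon$ and $m$ serve for all $i$, and the intervals are disjoint.
\end{proof}

\appendix

\section{Lower bound on the growth of the mass}\label{A-growth}

\begin{proof}[Proof of Lemma \ref{L-growth}]
Let $I:=\{m\leq\frac12\}$ and $I':=\{m\leq4\}$, which are compact symmetric intervals. Set $c_0:=\min_{2I'}G$ and $S(a):=\int_Ie^{-am}\,dx$. By \eqref{H2} we have $\int_0^\infty S(a)\,da=\infty$.

\smallskip
$\diamond$ {\sc Step 1}: A fixed fraction of the population eventually lies in $I$.\\
By \eqref{E-Duhamel} and Tonelli's theorem, $N$ is locally absolutely continuous, with $N'=N-\int mF_t$ a.e. For $x\in I$ and a.e.\ $t$,
\begin{equation}\label{E-births}
\cB[F_t](x)\geq c_0\frac{F_t(I')^2}{N}\geq c_0\big(N-2F_t(\R\setminus I')\big)\geq c_0\left(N-\frac12\int mF_t\right)=\frac{c_0}2(N+N').
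\end{equation}
We insert this in \eqref{E-Duhamel} and integrate by parts. On $I$, the measure $F_t$ then dominates the density
$$\frac{c_0}2\left(N(t)-e^{-tm}N(0)+(1-m)\int_0^te^{-(t-s)m}N(s)\,ds\right)\geq\frac{c_0}2\left(N(t)+e^{-tm}\Big(\frac12\int_0^tN-N(0)\Big)\right).$$
By \eqref{E-Duhamel}, $F_1$ dominates a positive constant $c$ on $I$. So $N(t)\geq c\,S(t-1)$ for $t\geq1$, and $\int_0^\infty N=\infty$. Hence there is $t_0$ such that $F_t\geq\frac{c_0}2N(t)$ on $I$ for $t\geq t_0$. By the first inequality in \eqref{E-births}, there is then $c_1>0$, depending only on $m$, such that
$$F_t\geq c_1N(t)\quad\mbox{and}\quad\cB[F_t]\geq c_1N(t)\quad\mbox{on }I,\quad t\geq t_0.$$

$\diamond$ {\sc Step 2}: A renewal inequality.\\
We restart \eqref{E-Duhamel} at a time $s\geq t_0$ and integrate over $I$. This gives
$$N(t)\geq c_1S(t-s)N(s)+c_1\int_s^tS(t-u)N(u)\,du,\quad t\geq s.$$
Choose $T$ and then $\lambda_0>0$, both depending only on $m$, such that $c_1\int_0^TS(a)e^{-\lambda_0a}\,da>1$. Consider the continuous function $M(t):=e^{-\lambda_0(t-s)}N(t)/N(s)$. On $[s,s+T]$ it is at least $c_2:=c_1S(T)e^{-\lambda_0T}$. For $t\geq s+T$ it satisfies $M(t)>\min_{[t-T,t]}M$. So its minimum over any interval $[s,t]$ is attained in $[s,s+T]$, and $M\geq c_2$.

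This is the claim for $s\geq t_0$. It extends to all $s\geq0$ because $N$ is continuous and positive on $[0,t_0]$.
\end{proof}

\end{document}
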